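\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cS{\mathcal S}
\def\cU{\mathcal U}
\def\cE{\mathcal E}
\def\ve{\varepsilon}
\def\vs{\varsigma}
\def\one{\mathbf 1}
\def\db{\overleftarrow{d\beta}}
\def\bB{\overleftarrow B}
\allowdisplaybreaks

\begin{document}
\title{The critical growth of the noise in\\ nonlinear Feynman-Kac formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast the variance of a space-time noise may grow in the backward doubly stochastic differential equations (BDSDEs) associated with semilinear SPDEs. Well-posedness was known for growth of order $|x|^\kappa$ with $\kappa<2$. We prove it for $\kappa<4$, together with a nonlinear Feynman-Kac formula, and show that it fails for every $\kappa>4$. For $\kappa=4$ there is a critical time horizon, which we identify in a model case. If the drift does not depend on the gradient and the noise coefficient vanishes at the origin, no growth condition is needed.
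\end{abstract}

\section{Introduction}

Pardoux and Peng \cite{PP} introduced backward doubly stochastic differential equations (BDSDEs) in order to represent the solutions of semilinear SPDEs with temporal white noise. Song, Song and Zhang \cite{SSZ} extended the theory to a noise which depends on the space variable and whose variance may be unbounded. This article determines how fast that variance may grow.

Let $W$ be a $d$-dimensional Brownian motion, and let $B(t,x)$ be an independent martingale with spatial parameter, with $d\langle B(\cdot,x),B(\cdot,y)\rangle_t=q(t,x,y)dt$. Consider the BDSDE
\begin{align}
Y_s^{t,x}={}&\phi(X_T^{t,x})+\int_s^Tf(r,X_r^{t,x},Y_r^{t,x},Z_r^{t,x})dr\notag\\
&+\int_s^Tg(r,X_r^{t,x},Y_r^{t,x},Z_r^{t,x})\bB(dr,X_r^{t,x})-\int_s^TZ_r^{t,x}dW_r,\label{bdsde}
\end{align}
where $X^{t,x}$ starts from $x$ at time $t$ and solves
\begin{equation}\label{sde}
dX_s=b(X_s)ds+\sigma(X_s)dW_s.
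\end{equation}
If $\mathscr L$ is the generator of $X$, the associated SPDE is
\begin{equation}\label{spde}
-du=\big[\mathscr Lu+f(t,x,u,\sigma^T\nabla u)\big]dt+g(t,x,u,\sigma^T\nabla u)\bB(dt,x),\qquad u(T,\cdot)=\phi.
\end{equation}
The existence and uniqueness theorem of \cite[Theorem 3.2]{SSZ} assumes Lipschitz coefficients and, with $\kappa<2$, the condition
\begin{description}
\item[(H$_\kappa$)] $q(t,x,x)\le K(1+|x|^\kappa)$ for all $(t,x)\in[0,T]\times\R^d$.
\end{description}
Square integrable solutions cannot be expected for $\kappa>2$. Indeed, if $X=W$ and $q=|x|^{\kappa/2}|y|^{\kappa/2}$, the linear Feynman-Kac functional has second moment $\E\exp\int_0^T(|W_s||W'_s|)^{\kappa/2}ds=\infty$, where $W'$ is an independent copy of $W$. Its first moment, however, equals $1$ for every $\kappa$. One may therefore ask whether the growth condition can be dropped altogether.

We give three results. First, \eqref{bdsde} is well posed for all $\kappa<4$, and for $\kappa=4$ on short intervals (Theorem \ref{main} and Corollary \ref{cor}). If $f$ does not depend on $z$ and $g$ vanishes at $(y,z)=0$, the growth condition can indeed be dropped (Theorem \ref{free}). Second, in general it cannot. For every $\kappa>4$ there is a Gaussian noise, smooth in $x$, for which the equation with $f=|z|$, $g=y$ and $\phi=1$ has no nonnegative solution (Theorem \ref{blow}). For $\kappa=4$, our criterion gives the exact critical horizon for the class of equations with $X=W$, $q=x^2y^2$ and random $g$ independent of $z$ (Theorem \ref{crit}). Third, the nonlinear Feynman-Kac formula holds for mild solutions of \eqref{spde} whenever $\kappa<4$, with $q$ merely measurable (Theorem \ref{FK}).

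The exponent $4$ arises as follows. Let $\Lambda=\int_0^Tq(s,X_s,X_s)ds$. In an $L^{1+\ve}$ estimate the noise costs a factor $e^{C\ve\Lambda}$ and the gradient term costs $e^{C/\ve}$. Adapting $\ve$ to the size of $\Lambda$ leaves $e^{C\sqrt\Lambda}$, which is integrable for $\kappa<4$. The counterexamples show that a rapidly oscillating noise really produces this growth.

We now discuss earlier work. Matoussi and Scheutzow \cite{MS} treated general noises of Kunita type, under a condition that forces $q$ to be bounded in \eqref{bdsde}; see \cite[Remark 3.3]{SSZ}. Sobolev solutions were represented by BDSDEs in \cite{BM,ZZ}. Owo \cite{O1,O2} allowed random Lipschitz constants, in spaces whose weights are exponential in $\Lambda$. The recent article \cite{GHW} weakens the conditions on $f$ and keeps a bounded Lipschitz constant for the noise term. Song, Zhang and Zhang \cite{SZZ} studied unbounded Young drivers with bounded $g$. As they do, we compare successive localized equations.

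Several tools come from the theory of BSDEs. The $L^p$ estimates for $p<2$ follow Briand et al.\ \cite{BDHPS}. Integrability of type $L\exp(\delta\sqrt{\log L})$ was found by Hu and Tang \cite{HT}, and uniqueness in such classes was proved by subdividing the time interval in \cite{BHT,FH}. The Girsanov arguments of \cite{HT,BHT} are not directly available here, since the density would anticipate the backward integral. That a rough noise can create a drift through a gradient nonlinearity is known from singular SPDEs; see Hairer \cite{Ha}.

Section 2 contains the a priori estimates. Section 3 proves existence and uniqueness, Section 4 gives the counterexamples, and Section 5 treats the SPDE. Constants $C$ may change from line to line, but do not depend on the parameters $n,m,k,\ve,\eta,L,R$.

\section{Some preliminaries}

The Brownian motion $W$ starts either from $0$ or from a standard Gaussian vector $W_0$. Let $\beta=(\beta^j)_{j\ge1}$ be a sequence of independent Brownian motions, independent of $W$. We write the noise as
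\[
B(t,x)=\int_0^t\psi(s,x)d\beta_s,\qquad q(s,x,y)=\psi(s,x)\cdot\psi(s,y),
\]
with $\psi$ a locally bounded Borel function with values in $\ell^2$. In law, this covers every deterministic, locally bounded $q$ that is continuous in $(x,y)$. The It\^o-Kunita integral $\int h_s\bB(ds,X_s)$ of \cite{Ku} is then the backward integral $\int h_s\psi(s,X_s)\db_s$. Up to null sets, let
\[
\cF_t=\cF_t^W\vee\cF^\beta_{t,T},\qquad \cG_t=\cF_t^W\vee\cF^\beta_{0,T},\qquad \mathcal H_t=\cF_T^W\vee\cF_{t,T}^\beta,
\]
where $\cF^\beta_{t,T}$ is generated by the increments of $\beta$ on $[t,T]$. A measurable process is \emph{adapted} if it is $\cF_t$-measurable at time $t$. Forward integrals are taken in $(\cG_t)$ and backward integrals in $(\mathcal H_t)$. Unless otherwise stated, a \emph{stopping time} is an $(\cF_t^W)$-stopping time with values in $[0,T]$. It is $\mathcal H_T$-measurable, so both integrals can be stopped at it. Standard facts on continuous martingales are used as in \cite{RY}.

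We consider adapted pairs $(Y,Z)$, with $Y$ continuous, such that
\begin{equation}\label{dyn}
dY_t=-F_tdt-\Gamma_t\db_t+Z_tdW_t,
\end{equation}
where $F,\Gamma$ are adapted and $\int_0^T(|F_t|+|\Gamma_t|^2+|Z_t|^2)dt<\infty$ a.s. The following It\^o formula is \cite[Lemma 1.3]{PP}; see also \cite[Lemma 2.1]{SSZ}. We recall why it needs no moment assumption.

\begin{lemma}\label{ito}
If $Y=(Y^1,\dots,Y^l)$ has components of the form \eqref{dyn} and $\varphi\in C^2(\R^l)$, then
\[
d\varphi(Y_t)=\nabla\varphi(Y_t)dY_t+\frac12\sum_{i,j}\partial_{ij}\varphi(Y_t)(Z^i_t\cdot Z^j_t-\Gamma^i_t\cdot\Gamma^j_t)dt.
\]
\end{lemma}
\begin{proof}
Split an increment over $[t_i,t_{i+1}]$ into its Lebesgue, forward and backward parts, $\Delta Y=\Delta A+\Delta N+\Delta M$. In Taylor's expansion at $Y_{t_i}$, replace $\nabla\varphi(Y_{t_i})\Delta M$ by $\nabla\varphi(Y_{t_{i+1}})\Delta M-\nabla^2\varphi(Y_{t_i})[\Delta Y,\Delta M]$. Up to terms containing $\Delta A$, the second order part becomes $\frac12\nabla^2\varphi[\Delta N,\Delta N]-\frac12\nabla^2\varphi[\Delta M,\Delta M]$. All sums converge in probability. The remainders vanish in the limit because $\sum(|\Delta N|^2+|\Delta M|^2)$ is bounded in probability.
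\end{proof}

Fix $K,\gamma\ge0$, $\alpha\in[0,1)$ and an $(\cF^W_t)$-progressive process $\lambda\ge0$. Put
\[
\Lambda_t=\int_0^t\lambda_s^2ds,\qquad \tau_n=T\wedge\inf\{t:\Lambda_t\ge n\}\quad(n\ge0),
\]
and assume throughout that $\Lambda_T<\infty$ a.s. For stopping times $\vs\le\tau$ let
\[
\zeta_{\vs,\tau}=\zeta_{\vs,\tau}(Y,Z)=\sup_{\vs\le t\le\tau}|Y_t|+\Big(\int_\vs^\tau|Z_t|^2dt\Big)^{1/2}.
\]
We call \eqref{dyn} \emph{homogeneous} on $[\vs,\tau]$ if on this interval
\begin{equation}\label{hom}
|F|\le K|Y|+\gamma|Z|,\qquad |\Gamma|^2\le\lambda^2Y^2+\alpha|Z|^2.
\end{equation}
In the next four lemmas, $(Y,Z)$ satisfies \eqref{dyn} on $[\vs,\tau]$, $\zeta=\zeta_{\vs,\tau}$, and $a$ is a nonnegative adapted process.

\begin{lemma}\label{L2}
Let $\zeta\in L^2$ and $\Lambda_\tau-\Lambda_\vs\le n$. If $|F|\le a+K|Y|+\gamma|Z|$ and $|\Gamma|\le a+(\lambda^2Y^2+\alpha|Z|^2)^{1/2}$, then
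\[
\E\zeta^2\le Ce^{Cn}\E\Big[Y_\tau^2+\int_\vs^\tau a_t^2dt\Big].
\]
\end{lemma}
\begin{proof}
We have $2YF+|\Gamma|^2-|Z|^2\le Ca^2+C(1+\lambda^2)Y^2-\frac{1-\alpha}2|Z|^2$. Apply Lemma \ref{ito} to $e^{A_t}Y_t^2$, with $A_t=c\int_\vs^t(1+\lambda_s^2)ds$ and $c$ large. Taking expectations bounds $\E\int_\vs^\tau((1+\lambda^2)Y^2+|Z|^2)dt$. The Burkholder-Davis-Gundy inequality then bounds the supremum.
\end{proof}

\begin{lemma}\label{Lp}
Let \eqref{dyn} be homogeneous on $[\vs,\tau]$, with $\tau-\vs\le h$ and $\Lambda_\tau\le n$. Fix $\mu>\gamma/\sqrt{1-\alpha}$. For $\ve\in(0,1]$ put
\[
p=1+\ve,\qquad \Theta=Kh+\frac{\mu^2h}{2\ve}+\frac{\ve n}2.
\]
\begin{itemize}
\item[(i)] If $\zeta\in L^2$, then for every stopping time $\vs'\in[\vs,\tau]$,
\[
\E|Y_{\vs'}|+\E\int_\vs^\tau|Z_t|dt\le C\ve^{-1/2}e^\Theta\|Y_\tau\|_p.
\]
\item[(ii)] If $\zeta\in L^1$, then for every $L\ge1$,
\[
\E(|Y_\vs|\wedge1)^2\le CL^\ve e^{2\Theta}\big(\E|Y_\tau|+(1+n)\E[\zeta;\zeta>L]\big).
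\]
\end{itemize}
\end{lemma}
\begin{proof}
For $\eta\in(0,1]$ let $\rho(y)=(y^2+\eta^2)^{1/2}$ and $\Phi=\rho^p$. Since $\Phi''=p\rho^{p-4}(\ve y^2+\eta^2)$,
\[
|\Phi'|\le p\rho^{p-1},\qquad p\ve\rho^{p-2}\le\Phi''\le p\rho^{p-2},\qquad y^2\Phi''\le p\ve\Phi+2\eta^p.
\]
Also $\gamma\rho^{p-1}|z|\le\frac{\mu^2}{2\ve}\rho^p+\frac{\ve\gamma^2}{2\mu^2}\rho^{p-2}|z|^2$. Put $\vartheta=1-\alpha-\gamma^2/\mu^2>0$ and
\[
A_t=p\int_\vs^t\Big(K+\frac{\mu^2}{2\ve}+\frac\ve2\lambda_s^2\Big)ds\le p\Theta.
\]
Then \eqref{hom} gives, with all functions evaluated at $Y$,
\begin{equation}\label{key}
\Phi'F+\tfrac12\Phi''(|\Gamma|^2-|Z|^2)-\dot A\Phi\le\eta^p\lambda^2-\tfrac12\vartheta\ve\rho^{p-2}|Z|^2.
\end{equation}

(i) Apply Lemma \ref{ito} to $e^{A}\Phi(Y)$ on $[\vs',\tau]$. Both stochastic integrals have mean zero because $\zeta\in L^2$. Hence
\[
\E\rho(Y_{\vs'})^p+\frac{\vartheta\ve}2\E\int_{\vs'}^\tau\rho(Y_t)^{p-2}|Z_t|^2dt\le I:=e^{p\Theta}\big(\E\rho(Y_\tau)^p+n\eta^p\big).
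\]
In particular $\E\int_\vs^\tau\rho(Y_t)^{2-p}dt\le TI^{(2-p)/p}$. The Cauchy-Schwarz inequality gives $\E\int_\vs^\tau|Z_t|dt\le C\ve^{-1/2}I^{1/p}$. Let $\eta\to0$.

(ii) Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\Phi_L$ agree with $\Phi$ on $[-L,L]$ and satisfy $\Phi_L''(y)=\chi(|y|/L)\Phi''(y)$. Then
\[
|\Phi_L'|\le CL^\ve,\qquad y^2\Phi_L''\le CL^\ve|y|,\qquad (|y|\wedge1)^2\le\Phi_L\le\eta^p+CL^\ve|y|.
\]
For $\Phi_L$, the left-hand side of \eqref{key} is at most $\eta^p\lambda^2$ on $\{|Y|\le L\}$ and at most $CL^\ve(|F|+\lambda^2|Y|)$ elsewhere. Moreover
\[
\int_\vs^\tau(|F_t|+\lambda_t^2|Y_t|)\one_{\{|Y_t|>L\}}dt\le C(1+n)\zeta\one_{\{\zeta>L\}}.
\]
Apply Lemma \ref{ito} to $e^A\Phi_L(Y)$. The stochastic integrals have mean zero, as $\Phi_L'$ is bounded and $\zeta\in L^1$. Take expectations and let $\eta\to0$.
\end{proof}

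The next lemma replaces Doob's weak type inequality.

\begin{lemma}\label{weak}
Let $\vs=0$, $\Lambda_\tau\le n$ and $\zeta\in L^2$, and let \eqref{dyn} be homogeneous. Then
\[
\sup_{R>0}R\,P(\zeta>R)\le C(1+n)\sup_{\vs'\le\tau}\E|Y_{\vs'}|+C\gamma\,\E\int_0^\tau|Z_t|dt.
\]
\end{lemma}
\begin{proof}
Let $J=\E[|Y_\tau|+\int_0^\tau(|F_t|+\lambda_t^2|Y_t|)dt]$. Since $\int_0^\tau\lambda_t^2|Y_t|dt\le\int_0^n|Y_{\tau_u\wedge\tau}|du$, the right-hand side dominates $J$. By scaling it suffices to show that $P(\zeta>2)\le CJ$.

The function $\varphi(y)=|y|-\log(1+|y|)$ has $|\varphi'|\le1$ and $\varphi''=(1+|y|)^{-2}$. Lemma \ref{ito} gives $(1-\alpha)\E\int_0^\tau\varphi''(Y_t)|Z_t|^2dt\le2J$. Therefore
\begin{equation}\label{en}
\E\int_0^\tau\one_{\{|Y_t|\le1\}}(|Z_t|^2+|\Gamma_t|^2)dt\le CJ.
\end{equation}
Now take $\chi\in C^2$ with $0\le\chi(y)\le C|y|$ and $\chi=1$ outside $(-1,1)$, and apply Lemma \ref{ito} to $\chi(Y)$ on $[t,\tau]$. By \eqref{en}, $\sup_t\chi(Y_t)$ is bounded by a variable of mean at most $CJ$, plus the suprema of two stochastic integrals whose second moments are at most $CJ$. Thus $P(\sup_t|Y_t|\ge1)\le CJ$. Finally, \eqref{en} gives $P(\sup_t|Y_t|<1,\ \int_0^\tau|Z_t|^2dt>1)\le CJ$.
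\end{proof}

The last lemma combines the approximation of Yamada and Watanabe \cite{YW} with a tail condition as in \cite{AGY}.

\begin{lemma}\label{L1}
Let $\Lambda_\tau\le n$, $F\le a+K|Y|$ and $|\Gamma|^2\le\lambda^2Y^2+\alpha|Z|^2$. If $R\,P(\zeta>R)\to0$ as $R\to\infty$, then
\[
\E Y_\vs^+\le e^{KT}\E\Big[Y_\tau^++\int_\vs^\tau a_tdt\Big].
\]
\end{lemma}
\begin{proof}
Take $\Phi\in C^2$ with $\Phi=0$ on $(-\infty,0]$, $\Phi'=1$ on $[\eta,\infty)$ and $0\le\Phi''\le2/\eta$. Then $y^+-\eta\le\Phi\le y^+$ and $y^2\Phi''\le2\eta$. Lemma \ref{ito}, applied to $e^{K(t-\vs)}\Phi(Y_t)$, gives
\[
\Phi(Y_\vs)\le e^{KT}\Big(Y_\tau^++\int_\vs^\tau a_tdt+\eta(KT+n)\Big)+N^1+N^2.
\]
Here $N^1,N^2$ are the final values of a backward and a forward local martingale, with brackets at most $c_n\zeta^2$ for a constant $c_n$. Stop each in its own filtration when the bracket reaches $c_nR^2$. The resulting variables $N^i_R$ have mean zero and equal $N^i$ on $\{\zeta<R\}$. Also $\E(N_R^i)^2\le c_n\E(\zeta\wedge R)^2=o(R)$. Hence
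\[
|\E[N^i;\zeta<R]|=|\E[N_R^i;\zeta\ge R]|\le\big(o(R)P(\zeta\ge R)\big)^{1/2}\to0.
\]
Integrate the inequality over $\{\zeta<R\}$, and let $R\to\infty$ and then $\eta\to0$.
\end{proof}

\section{Existence and uniqueness of solutions to BDSDEs}

We study the equation
\begin{equation}\label{eq}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)ds+\int_t^TG(s,Y_s,Z_s)\db_s-\int_t^TZ_sdW_s,
\end{equation}
where $\xi$ is $\cF_T$-measurable, $f$ and $G$ are adapted, and $G$ takes values in $\ell^2$. The case of \eqref{bdsde} is $G=g\,\psi(s,X_s)$. A solution is an adapted pair with $Y$ continuous and $\int_0^T|Z_t|^2dt<\infty$ a.s. Write $f^0=f(\cdot,0,0)$ and $G^0=G(\cdot,0,0)$, and assume the following.
\begin{description}
\item[(B)] The variable $D=\big(\xi^2+\int_0^T(|f_t^0|^2+|G_t^0|^2)dt\big)^{1/2}$ belongs to $L^2$, and
\begin{align*}
|f(t,y,z)-f(t,y',z')|&\le K|y-y'|+\gamma|z-z'|,\\
|G(t,y,z)-G(t,y',z')|^2&\le\lambda_t^2|y-y'|^2+\alpha|z-z'|^2.
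\end{align*}
\end{description}
We begin with the known case.

\begin{proposition}\label{bdd}
If {\bf (B)} holds and $\Lambda_T$ is bounded, then \eqref{eq} has a unique solution with $\zeta_{0,T}\in L^2$. It is the limit of the Picard iteration.
\end{proposition}
\begin{proof}
If $f$ and $G$ do not depend on $(y,z)$, this follows from martingale representation in $(\cG_t)$; see \cite[Proposition 1.2]{PP} or \cite[Proposition 3.1]{SSZ}. In general, freeze $(y,z)$ in the coefficients and let $(Y,Z)$ be the resulting solution. Denote differences by bars. Apply Lemma \ref{ito} to $e^{c(t+\Lambda_t)}\bar Y_t^2$ and use $2\bar Y\bar f\le C\bar Y^2+\frac{1-\alpha}2(\bar y^2+|\bar z|^2)$. For large $c$, the map $(y,z)\mapsto(Y,Z)$ contracts the squared norm $\E\int_0^Te^{c(t+\Lambda_t)}(2(1+\lambda_t^2)y_t^2+|z_t|^2)dt$ by the factor $(1+\alpha)/2$.
\end{proof}

For $\delta>0$ define the random variable
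\[
|(Y,Z)|_\delta=\sup_{t\le T}e^{\delta\sqrt{\Lambda_t}}|Y_t|+\Big(\int_0^T|Z_t|^2dt\Big)^{1/2}.
\]
Let $\cS$ be the vector space of adapted pairs, with $Y$ continuous, such that
\[
\E\Big[|(Y,Z)|_\delta\exp\Big(\delta\sqrt{\log(1+|(Y,Z)|_\delta)}\Big)\Big]<\infty\quad\text{for some }\delta>0.
\]
The main result of the article is the following.

\begin{theorem}\label{main}
Assume {\bf (B)}. Suppose that $D\in L^r$ for some $r\in[2,\infty)$, and that
\begin{equation}\label{cond}
\E\exp\big(\nu\sqrt{T\Lambda_T}\big)<\infty\quad\text{for some }\nu>\frac r{r-1}\cdot\frac\gamma{\sqrt{1-\alpha}}.
\end{equation}
Then \eqref{eq} has a unique solution in $\cS$.
\end{theorem}

\begin{corollary}\label{cor}
Let $b,\sigma$ be bounded and Lipschitz, and let $X$ solve \eqref{sde} with $X_0$ deterministic or equal to $W_0$. Let $G=g\,\psi(t,X_t)$, where
\[
|g(t,y,z)-g(t,y',z')|^2\le K|y-y'|^2+\alpha_t|z-z'|^2,\qquad \alpha_tq(t,X_t,X_t)\le\alpha<1.
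\]
Let $f$ be uniformly Lipschitz in $(y,z)$, let $D\in L^2$, and put $\lambda_t^2=Kq(t,X_t,X_t)$. If {\bf (H$_\kappa$)} holds with $\kappa<4$, or with $\kappa=4$ and $T$ small enough, then \eqref{eq} has a unique solution in $\cS$.
\end{corollary}
\begin{proof}
We have $\sqrt{T\Lambda_T}\le CT(1+\sup_t|X_t|^{\kappa/2})$. By the exponential martingale inequality, $\E\exp(c\sup_t|X_t|^2)<\infty$ for some $c>0$. For $T\le1$, this $c$ can be chosen independently of $T$ and $X_0$. So \eqref{cond} holds with $r=2$.
\end{proof}

\begin{remark}
The hypotheses of \cite[Theorem 3.2]{SSZ} are those of the corollary with $\kappa<2$ and $\xi\in L^p$ for some $p>2$. Under \eqref{cond}, H\"older's inequality shows that $\cS$ contains every pair with $\zeta_{0,T}\in L^p$ for some $p>1$. Thus uniqueness is also obtained in a larger class.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\mu$ with $\gamma/\sqrt{1-\alpha}<\mu<\nu(1-1/r)$.

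\textbf{Step 1.} We first prove uniqueness. The difference $(Y,Z)$ of two solutions is homogeneous on $[0,T]$ and belongs to $\cS$, say with parameter $\delta$. Choose $h>0$ with $(\mu^2+2)\sqrt h<\delta$. Suppose that $Y_{t_1}=0$, and let $t\in[(t_1-h)^+,t_1]$. Apply Lemma \ref{Lp}(ii) with
\[
\vs=t\wedge\tau_n,\qquad \tau=t_1\wedge\tau_n,\qquad L=e^n,\qquad \ve=\sqrt{h/n},
\]
for large $n$. Since $\Lambda_{\tau_n}=n$ on $\{\tau_n<T\}$, the definition of $\cS$ gives $\E|Y_\tau|\le Ce^{-\delta\sqrt n}$ and $\E[\zeta;\zeta>L]\le Ce^{-\delta\sqrt n}$. Hence
\[
\E(|Y_{t\wedge\tau_n}|\wedge1)^2\le C(1+n)\exp\big((\mu^2+2)\sqrt{hn}-\delta\sqrt n\big)\to0,
\]
and $Y_t=0$. Starting from $t_1=T$, we obtain $Y\equiv0$ in finitely many steps. Lemma \ref{ito} for $Y^2$ then gives $(1-\alpha)\int_0^T|Z_t|^2dt\le0$.

\textbf{Step 2.} Next we construct approximations. For integers $n\ge0$ let $\Omega_n=\{\Lambda_T\ge n\}\in\cF^W_{\tau_n}$. Let $(Y^n,Z^n)$ be the solution given by Proposition \ref{bdd} for the data
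\[
\xi\one_{\Omega_n^c},\qquad f\one_{[0,\tau_n]},\qquad G\one_{[0,\tau_n]}.
\]
On $\Omega_n$ this pair vanishes after $\tau_n$, because $Y^n$ is there a square integrable $(\cG_t)$-martingale with final value zero. In particular $Y^0=0$. Put $\Delta^n=(Y^{n+1}-Y^n,Z^{n+1}-Z^n)$.

The pair $\Delta^n$ is homogeneous on $[0,\tau_n]$, and its final value is $\xi\one_{\Omega_n\setminus\Omega_{n+1}}$. On $[0,T]$ it satisfies the hypotheses of Lemma \ref{L2}, with $\lambda\one_{[0,\tau_{n+1}]}$ in place of $\lambda$ and $a=(|f^0|+|G^0|)\one_{(\tau_n,\tau_{n+1}]}$. Therefore
\begin{equation}\label{crude}
\E\zeta_{0,T}(\Delta^n)^2+\E\zeta_{0,T}(Y^n,Z^n)^2\le Ce^{Cn}.
\end{equation}
On $[\tau_n,\tau_{n+1}]$ the increment of $\Lambda$ is at most $1$. So the same lemma gives $\|\zeta_{\tau_n,T}(\Delta^n)\|_2\le Cd_n$, where
\[
d_n^2=\E\Big[\xi^2\one_{\Omega_n\setminus\Omega_{n+1}}+\int_{\tau_n}^{\tau_{n+1}}(|f^0_t|^2+|G^0_t|^2)dt\Big]\le\E[D^2;\Omega_n].
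\]
Since $\zeta_{\tau_n,T}(\Delta^n)$ vanishes off $\Omega_n$, H\"older's inequality yields, for $1\le p\le2$,
\begin{equation}\label{layer}
\|\zeta_{\tau_n,T}(\Delta^n)\|_p\le CP(\Omega_n)^{\frac1p-\frac12}d_n\le CP(\Omega_n)^{\frac1p-\frac1r}\|D\|_r.
\end{equation}

\textbf{Step 3.} We now estimate $\Delta^n$ on $[0,\tau_n]$, with an exponent depending on $n$. Define $\delta>0$ by $5\delta=(\nu(1-1/r)-\mu)\sqrt T$. For large $n$ take $\ve=\mu\sqrt{T/n}$, $p=1+\ve$ and $h=T$ in Lemma \ref{Lp}. Then $\Theta=KT+\mu\sqrt{Tn}$. By \eqref{cond}, $P(\Omega_n)\le Ce^{-\nu\sqrt{Tn}}$. As $1/p\ge1-\ve$ and $\ve\sqrt n$ is constant, \eqref{layer} gives
\[
e^\Theta\|\zeta_{\tau_n,T}(\Delta^n)\|_p\le Ce^{-5\delta\sqrt n}.
\]
Lemmas \ref{Lp}(i) and \ref{weak} now show that $P(\zeta_{0,\tau_n}(\Delta^n)>R)\le Ce^{-4\delta\sqrt n}/R$. Use this bound for $e^{-n}\le R\le e^{cn}$, and \eqref{crude} for $R>e^{cn}$, with $c$ large. Integrating in $R$ and adding \eqref{layer} with $p=1$, we find
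\[
\E\zeta_{0,T}(\Delta^n)\le Cne^{-4\delta\sqrt n}+Ce^{-n}\le Ce^{-3\delta\sqrt n}.
\]
Since $\Delta^n_t=0$ when $\Lambda_t>n+1$, it follows that $\E|\Delta^n|_\delta\le Ce^{-2\delta\sqrt n}$. Thus $(Y^n,Z^n)$ converges to an adapted pair $(Y,Z)$, and
\begin{equation}\label{rate}
\E|(Y-Y^n,Z-Z^n)|_\delta\le Ce^{-\delta\sqrt n}.
\end{equation}
The constant depends on the data only through an upper bound for $\|D\|_r$. Because $\Lambda_T<\infty$ and $P(\Omega_n)\to0$, the coefficients along $(Y^n,Z^n)$ converge in $L^2(0,T)$ in probability. So $(Y,Z)$ solves \eqref{eq}.

\textbf{Step 4.} It remains to show that $(Y,Z)\in\cS$. Let $V=|(Y,Z)|_\delta$. By \eqref{crude} and \eqref{rate},
\[
\E(V-e^k)^+\le Ce^{-\delta\sqrt n}+e^{-k}\E|(Y^n,Z^n)|_\delta^2\le Ce^{-\delta\sqrt n}+Ce^{Cn-k}.
\]
Taking $n=\lfloor k/(2C)\rfloor$ gives $\E[V;V>2e^k]\le Ce^{-\delta'\sqrt k}$ for some $\delta'>0$. Summing over $k$, we see that $V\exp(\delta''\sqrt{\log(1+V)})$ is integrable for $\delta''<\delta'$.
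\end{proof}

When $f$ does not depend on $z$, no exponential moment is needed. Let $\cU$ be the space of adapted pairs, with $Y$ continuous, such that $\{Y_\vs:\vs\text{ a stopping time}\}$ is uniformly integrable and
\[
\lim_{R\to\infty}R\,P(\zeta_{0,\tau_n}>R)=0\quad\text{for every }n.
\]
Clearly $\cS\subset\cU$.

\begin{theorem}\label{free}
Assume {\bf (B)} with $\gamma=0$. If $G^0=0$, or if $\E\Lambda_T<\infty$, then \eqref{eq} has a unique solution in $\cU$.
\end{theorem}

For \eqref{bdsde}, the first case allows every locally bounded $q$. The second allows every exponent $\kappa$, with no condition on $g(\cdot,0,0)$ beyond {\bf (B)}.

\begin{proof}
For the difference of two solutions, Lemma \ref{L1} applied to $\pm Y$ gives $\E|Y_{t\wedge\tau_n}|\le e^{KT}\E|Y_{\tau_n}|$. The right-hand side tends to zero by uniform integrability. This proves uniqueness.

For existence we use the approximations of Step 2 above. Let $j_n=\sup_\vs\E|Y^{n+1}_\vs-Y^n_\vs|$. If $G^0=0$, Lemma \ref{L1} gives
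\[
j_n\le C\E\Big[|\xi|\one_{\Omega_n\setminus\Omega_{n+1}}+\int_{\tau_n}^{\tau_{n+1}}|f^0_t|dt\Big].
\]
If $\E\Lambda_T<\infty$, Lemma \ref{L1} on $[\vs\wedge\tau_n,\tau_n]$ and the first bound in \eqref{layer} give $j_n\le CP(\Omega_n)^{1/2}d_n$. Here $\sum d_n^2\le\E D^2$ and $\sum P(\Omega_n)\le1+\E\Lambda_T$. In both cases $\sum j_n<\infty$.

For $k\le n<m$ the difference of the $m$th and $n$th approximations is homogeneous on $[0,\tau_k]$. By Lemma \ref{weak},
\[
\sup_RR\,P\big(\zeta_{0,\tau_k}(Y^m-Y^n,Z^m-Z^n)>R\big)\le C(1+k)\sum_{i\ge n}j_i.
\]
Since $P(\tau_k=T)\to1$, the approximations converge in probability, in the norm $\zeta_{0,T}$, to a solution $(Y,Z)$. The last bound and the bound $\sup_\vs\E|Y_\vs^m-Y_\vs^n|\le\sum_{i\ge n}j_i$ pass to the limit $m\to\infty$. As $\zeta_{0,T}(Y^n,Z^n)\in L^2$, they imply $(Y,Z)\in\cU$.
\end{proof}

\section{Non-existence of solutions to BDSDEs}

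In this section $d=1$, $\gamma>0$ and $\E^W=\E[\,\cdot\,|\cF^\beta_{0,T}]$. For an adapted process $\psi_s$ with $|\psi_s|\le\lambda_s$, consider
\begin{equation}\label{ex}
Y_t=1+\gamma\int_t^T|Z_s|ds+\int_t^TY_s\psi_s\db_s-\int_t^TZ_sdW_s.
\end{equation}
This equation satisfies {\bf (B)} with $\alpha=0$ and $D=1$. Every solution in $\cU$, and hence every solution in $\cS$, is nonnegative. Indeed, Lemma \ref{L1} applied to $-Y$ gives $\E Y^-_{t\wedge\tau_n}\le\E Y^-_{\tau_n}\to0$.

\begin{theorem}\label{blow}
Let $\kappa>4$, or let $\kappa=4$ and $\gamma T^2\ge2$. There is a smooth function $\psi:\R\to\R^2$ with $|\psi(x)|^2\le|x|^\kappa$ such that, for $\psi_s=\psi(W_s)$, every nonnegative solution of \eqref{ex} satisfies $\E^WY_0=\infty$ a.s. In particular there is no solution in $\cU$. If $W_0=0$, there is no nonnegative solution at all.
\end{theorem}

For the critical case, put
\[
m_*=\sup\Big\{\Big(\int_0^1w^4ds\Big)^{1/2}:\ w(0)=0,\ \int_0^1\dot w^2ds=1\Big\},\qquad T_*=(2\gamma m_*)^{-1/2}.
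\]

\begin{theorem}\label{crit}
Let $W_0=0$ and $\lambda_t=W_t^2$.
\begin{itemize}
\item[(i)] If $T<T_*$, every equation \eqref{eq} that satisfies {\bf (B)} with $\alpha=0$ and bounded $D$ has a unique solution in $\cS$.
\item[(ii)] If $T>T_*$, there is an adapted $\psi$ with $|\psi_t|\le W_t^2$, acting on $\beta^1$ only, such that \eqref{ex} has no nonnegative solution.
\end{itemize}
\end{theorem}

\begin{remark}
The equation in (ii) is driven by $B(t,x)=x^2\beta^1_t$, with a random coefficient $g$ of Lipschitz constant $1$. The theorem also shows that, for $\alpha=0$ and bounded data, the threshold $\gamma$ for $\nu$ in \eqref{cond} cannot be lowered. We do not decide the case $T=T_*$, and we do not find the exact horizon for deterministic $g$ or for $\alpha>0$.
\end{remark}

Write $\cE(\theta)=\exp(\int_0^T\theta\,dW-\frac12\int_0^T\theta^2ds)$. The first lemma uses a transformation of Doss-Sussmann type, as in \cite{BuM}. The point is that $\theta$ may depend on the whole path of $\beta$.

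\begin{lemma}\label{dual}
If $Y\ge0$ solves \eqref{ex} and $\theta$ is $(\cG_t)$-progressive with $|\theta|\le\gamma$, then
\[
\E^WY_0\ge\E^W\Big[\exp\Big(\int_0^T\psi_s\db_s-\frac12\int_0^T|\psi_s|^2ds\Big)\cE(\theta)\Big].
\]
\end{lemma}
\begin{proof}
Let $R_t=\exp(\int_0^t\psi\,\db-\frac12\int_0^t|\psi|^2ds)$. Proposition \ref{bdd} provides an adapted pair $(V,H)$ with $dV=-\psi\,\db+HdW$ on $[0,\tau_n]$. On this interval Lemma \ref{ito} gives
\[
d(Ye^{-V})=e^{-V}\Big[\Big(-\gamma|Z|+\tfrac12Y(H^2+|\psi|^2)-ZH\Big)dt+(Z-YH)dW\Big].
\]
So $Ye^{-V}$ is a $(\cG_t)$-semimartingale. Moreover,
\[
R_tY_t=e^{V_0}\,(Y_te^{-V_t})\exp\Big(\int_0^tHdW-\frac12\int_0^t|\psi|^2ds\Big).
\]
The ordinary product rule yields $d(RY)=R(-\gamma|Z|dt+ZdW)$. This holds on $[0,T]$, since $n$ is arbitrary. The product of $RY$ with the stochastic exponential of $\int\theta\,dW$ has a drift with the sign of $\theta Z-\gamma|Z|\le0$. It is thus a nonnegative local supermartingale, and the conditional Fatou lemma completes the proof.
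\end{proof}

\begin{lemma}\label{avg}
Let $M^k,Q^k,I$ be $\cG_T$-measurable, with $I$ bounded and $Q^k\le C_0$. Let $H^k$ be $(\cG_t)$-progressive and put $\theta^k=\gamma\,\mathrm{sgn}\,H^k$. Suppose that, in probability as $k\to\infty$,
\begin{gather}
M^k-\int_0^TH^kdW\to0,\qquad Q^k-\int_0^T|H^k|^2ds\to0,\qquad \int_0^T|H^k|ds\to I,\label{a1}\\
\int_0^tH^kds\to0\quad\text{and}\quad\int_0^t\theta^kds\to0\qquad\text{for every }t.\label{a2}
\end{gather}
Then for every nonnegative $\Xi\in L^2(\cG_T)$,
\[
\Big(\E^W[\Xi e^{\gamma I}]-\E^W\big[\Xi e^{M^k-Q^k/2}\cE(\theta^k)\big]\Big)^+\to0\quad\text{in probability}.
\]
\end{lemma}
\begin{proof}
Since $H^k\theta^k=\gamma|H^k|$, \eqref{a1} gives
\[
e^{M^k-Q^k/2}\cE(\theta^k)=\cE(H^k+\theta^k)e^{\gamma I+r_k},\qquad r_k\to0\text{ in probability}.
\]
Let $v^k$ equal $H^k+\theta^k$ until $\int_0^t|H^k|^2ds$ reaches $C_0+1$, and zero afterwards. With probability tending to one this level is not reached. The variables $\cE(v^k)$ are bounded in every $L^p$, $p<\infty$. By H\"older's inequality, it is therefore enough to prove that $\E^W[\Xi'\cE(v^k)]\to\E^W\Xi'$ in $L^1$ for every $\Xi'\in L^2(\cG_T)$.

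By density we may take $\Xi'=\Xi_0\cE(h)$, with $\Xi_0$ bounded and $\cG_0$-measurable and $h$ a deterministic step function. Then $\cE(h)\cE(v^k)=\cE(h+v^k)\exp\int_0^Thv^kds$. The last factor is bounded and tends to $1$ by \eqref{a2}. The first is bounded in $L^2$ and has conditional mean $1$ given $\cG_0$. The claim follows.
\end{proof}

Both constructions use a consequence of the Cameron-Martin formula. If $w(0)=0$ and $\dot w\in L^2(0,T)$, then
\begin{equation}\label{tube}
P\Big(\sup_{s\le T}|W_s-Rw(s)|\le1\Big)\ge c\exp\Big(-\frac{R^2}2\int_0^T\dot w^2ds\Big),\qquad c=c(T)>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{blow}]
\textbf{Step 1.} We first treat a single frequency. Let $a_t\ge0$ be bounded and $(\cF^W_t)$-progressive, and put
\[
\psi^k(x)=(\cos kx,\sin kx),\qquad M^k=\int_0^Ta_t\psi^k(W_t)\db_t,\qquad Q^k=\int_0^Ta_t^2dt.
\]
We show that Lemma \ref{avg} applies with $I=\sqrt{2/\pi}\int_0^Ta_tdt$. Let
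\[
O_t=k\int_t^Te^{-k^2(s-t)/2}(d\beta^1_s-i\,d\beta^2_s),\qquad V_t=k^{-1}\mathrm{Re}(e^{ikW_t}O_t),\qquad N_t=-\mathrm{Im}(e^{ikW_t}O_t).
\]
Lemma \ref{ito} gives $dV=-\psi^k(W)\db+NdW$, and $\E V_t^2\le k^{-2}$. Take $H^k=aN$. If $a$ is a step process, then $M^k-\int H^kdW$ is a finite combination of values of $V$, and so tends to zero in $L^2$. This extends to general $a$, because both integrals have second moment at most $\E\int_0^Ta_t^2dt$.

Given $W$, the process $N$ is centered Gaussian. Its variance is $1-e^{-k^2(T-t)}$ and its covariances are at most $e^{-k^2|t-s|/2}$ in absolute value. Let $\varphi(x)$ be one of $x$, $\mathrm{sgn}\,x$, $|x|$, $x^2$, and let $\mathcal N$ be standard normal. Expanding the conditional second moment and using dominated convergence, we get
\[
\int_0^Tc_t\varphi(N_t)dt\to\E\varphi(\mathcal N)\int_0^Tc_tdt\quad\text{in }L^2
\]
for every bounded $\cF_T^W$-measurable process $c$. This gives the remaining limits in \eqref{a1} and \eqref{a2}.

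\textbf{Step 2.} We now superpose frequencies. Put $c_0=\gamma\sqrt{2/\pi}$. Taking $w(s)=s/T$ in \eqref{tube} and letting $R\to\infty$, we obtain
\begin{equation}\label{inf}
\E\exp\Big(c_0\int_0^T|W_s|^{\kappa/2}ds\Big)=\infty.
\end{equation}
For $\kappa=4$ this uses $c_0T/3>1/(2T)$, which holds when $\gamma T^2\ge2$.

We choose inductively radii $1=R_1<R_2<\cdots$, with $R_{n+1}>R_n+2$, and frequencies $k_n$, and set
\[
\psi(x)=\sum_na_n(x)\psi^{k_n}(x).
\]
Here $a_n$ is smooth and supported in $\{R_n<|x|<R_{n+1}\}$, satisfies $0\le a_n\le|x|^{\kappa/2}$, and equals $|x|^{\kappa/2}$ for $R_n+1\le|x|\le R_{n+1}-1$.

Suppose that $R_n$ and the first $n-1$ terms have been chosen. Let $\Xi_n=e^{M-Q/2}$, where $M$ is the backward integral of the sum of these terms along $W$, and $Q$ is its bracket. Then $Q\le s_n^2:=TR_n^\kappa$. Put
\[
\omega_R=\one_{\{\sup_s|W_s|\le R-1\}}\exp\Big(c_0\int_0^T|W_s|^{\kappa/2}\one_{\{|W_s|\ge R_n+1\}}ds\Big).
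\]
By \eqref{inf}, $z_R=\E\omega_R\to\infty$ as $R\to\infty$. Jensen's inequality gives
\[
\E^W[\Xi_n\omega_R]\ge z_R\exp\big(z_R^{-1}\E^W[M\omega_R]-s_n^2/2\big).
\]
Since $\E[|M|\,|\cF_T^W]\le s_n$, the variable $z_R^{-1}\E^W[M\omega_R]$ has $L^1$ norm at most $s_n$. We can therefore choose $R_{n+1}$ so that $\E^W[\Xi_n\omega_{R_{n+1}}]\ge n+1$ with probability at least $1-1/n$.

Fix $a_n$, and apply Lemma \ref{avg} with $a_t=a_n(W_t)$ and $\Xi=\Xi_n\one_{\{\sup_s|W_s|\le R_{n+1}-1\}}$. Note that $\Xi e^{\gamma I}\ge\Xi_n\omega_{R_{n+1}}$. We obtain $k=k_n$ such that
\[
P\Big(\E^W\big[\Xi e^{M^k-Q^k/2}\cE(\theta^k)\big]\ge n\Big)\ge1-2/n.
\]
The $a_j$ have disjoint supports, and those with $j>n$ vanish along $W$ on $\{\Xi>0\}$. Hence Lemma \ref{dual} gives $P(\E^WY_0\ge n)\ge1-2/n$, whatever the later choices are. This proves the theorem, since $\E^WY_0=Y_0$ when $W_0=0$.
\end{proof}

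In the last proof the factor $\sqrt{2/\pi}$ was lost because $H^k$ was Gaussian. To reach $T_*$ we make $|H^k|$ constant, by pairing the steps of two embedded random walks.

\begin{proof}[Proof of Theorem \ref{crit}]
The variable $\sqrt{T\Lambda_T}$ has the law of $T^2\|W\|^2_{L^4(0,1)}$. By Schilder's theorem, it has a finite exponential moment of order $\nu$ if $2\nu m_*T^2<1$. Thus (i) follows from Theorem \ref{main} with $r$ large.

Let $T>T_*$. By scaling there is a path $w$ with $w(0)=0$ and $\gamma(T\int_0^Tw^4)^{1/2}>\frac12\int_0^T\dot w^2$. Replacing $\dot w$ by $|\dot w|$ plus a small constant, we may assume that $w$ is strictly increasing. Choose $\ve>0$ so that, with $T'=T-\ve$,
\begin{equation}\label{gain}
\gamma\Big(T'\int_\ve^Tw^4ds\Big)^{1/2}>\frac12\int_0^T\dot w^2ds.
\end{equation}

\textbf{Step 1.} Let $a$ be a bounded nondecreasing function, zero on $[0,\ve]$ and positive on $(\ve,T]$. We construct adapted processes $\psi^k$ with $|\psi^k|\le a$ such that Lemma \ref{avg} applies to
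\[
M^k=\int_0^T\psi^k_s\db{}^1_s,\qquad Q^k=\int_0^T|\psi_s^k|^2ds,\qquad I=\Big(T'\int_0^Ta^2ds\Big)^{1/2}.
\]
Put $\bar a=I/T'$ and $\pi(s)=\bar a^{-2}\int_0^sa^2dr$. This function is convex, with $\pi(\ve)=0$ and $\pi(T)=T'$. Hence $\pi(s)\le s-\ve$ on $[\ve,T]$. The formula
\[
\hat\beta_{T'-\pi(s)}=\bar a^{-1}\int_s^Ta\,d\beta^1
\]
defines a Brownian motion on $[0,T']$. Continue it beyond $T'$ using $\beta^2,\beta^3,\dots$, and regard $W$ as defined for all times.

Let $0=S_0<S_1<\cdots$ be the successive times at which $W$ has moved by $1/k$, and let $x_i=\pm1$ be the direction of the $i$th move. Define $U_j$ and $b_j$ in the same way for $\hat\beta$. The increments of $S$ and $U$ are i.i.d., with mean $k^{-2}$ and variance $O(k^{-4})$. Let $m=\lfloor k^2T'-k^{3/2}\rfloor$. By Kolmogorov's inequality, the event
\[
A_k=\Big\{\max_{i\le m}\big(|S_i-ik^{-2}|+|U_i-ik^{-2}|\big)\le k^{-3/4}\Big\}
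\]
has probability tending to one. For $1\le i\le m$ put $j(i)=m+1-i$ and
\[
J_i=\{s\in(\ve,T]:U_{j(i)-1}<T'-\pi(s)\le U_{j(i)}\}.
\]
Define
\[
\psi^k_s=a(s)\sum_{i=1}^mx_i\one_{\{S_i\le s\}}\one_{J_i}(s),\qquad H^k_s=\bar a\sum_{i=1}^mb_{j(i)}\one_{(S_{i-1},S_i]}(s).
\]
Since $\{s\in J_i\}\in\cF^\beta_{s,T}$, the process $\psi^k$ is adapted. The process $H^k$ is $(\cG_t)$-progressive.

On $A_k$, for large $k$, we have $S_m,U_m<T'$. Moreover every $s\in J_i$ satisfies
\[
s\ge\ve+T'-U_{j(i)}\ge\ve+(i-1)k^{-2}-k^{-3/4}\ge S_i.
\]
So the indicators $\one_{\{S_i\le s\}}$ can be omitted on $A_k$, and there
\[
M^k=\frac{\bar a}k\sum_{i=1}^mx_ib_{j(i)}=\int_0^TH^kdW.
\]
On $A_k$ we also have $Q^k=\bar a^2U_m$, $\int_0^T|H^k|^2ds=\bar a^2S_m$ and $\int_0^T|H^k|ds=\bar aS_m$. This proves \eqref{a1}. The $b_j$ are independent symmetric signs, independent of $W$. Thus $\E(\int_0^tH^kds)^2\le\bar a^2m\,\E S_1^2\to0$, and \eqref{a2} follows because $\theta^k=\gamma H^k/\bar a$.

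\textbf{Step 2.} For $Rw(\ve)>1$ take $a(s)=(Rw(s)-1)^2\one_{\{s>\ve\}}$, and let $I_R$ be the corresponding constant $I$. Put $E^R_s=\{\sup_{r\le s}|W_r-Rw(r)|\le1\}$. By \eqref{tube} and \eqref{gain}, $P(E_T^R)e^{\gamma I_R}\to\infty$ as $R\to\infty$. Choose $R_n$ so that this quantity is at least $n+1$ and $(R_{n+1}-R_n)w(\ve)>2$. Lemma \ref{avg}, with $\Xi=\one_{E_T^{R_n}}$, gives $k=k_n$ such that
\[
P\Big(\E^W\big[\one_{E_T^{R_n}}e^{M^k-Q^k/2}\cE(\theta^k)\big]\ge n\Big)\ge1-1/n.
\]
Denote the corresponding process by $\psi^{(n)}$, and set $\psi_s=\sum_n\psi_s^{(n)}\one_{E_s^{R_n}}$. For $s>\ve$ the events $E_s^{R_n}$ are disjoint. Hence $|\psi_s|\le W_s^2$, and $\psi=\psi^{(n)}$ on $E_T^{R_n}$. By Lemma \ref{dual}, a nonnegative solution would satisfy $P(Y_0\ge n)\ge1-1/n$ for all $n$, which is impossible.
\end{proof}

\section{BDSDEs and semilinear SPDEs}

We return to \eqref{spde}, under the following conditions.
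\begin{description}
\item[(A)] $b$ and $\sigma$ are of class $C_b^3$. The matrix $\sigma$ may be degenerate.
\item[(B$'$)] $\phi,f,g$ are Borel. The functions $\phi(x)$, $f(t,x,0,0)$ and $g(t,x,0,0)$ have polynomial growth in $x$, uniformly in $t$. The function $f$ is uniformly Lipschitz in $(y,z)$, and
\[
|g(t,x,y,z)-g(t,x,y',z')|^2\le K|y-y'|^2+\alpha_t(x)|z-z'|^2,\qquad\alpha_t(x)q(t,x,x)\le\alpha<1.
\]
\end{description}
Let $W_0$ be standard Gaussian, let $X$ solve \eqref{sde} with $X_0=W_0$, and put $\lambda_t^2=Kq(t,X_t,X_t)$. Denote the semigroup of $X$ by $P_t$. Under {\bf (A)}, \eqref{sde} generates a continuous flow $\Phi_t$ of diffeomorphisms \cite[Chapter 4]{Ku}. So $X_t$ has the density
\[
p_t(x)=\E\big[p_0(\Phi_t^{-1}(x))\,|\det\nabla\Phi_t^{-1}(x)|\big].
\]
This is positive and, by Fatou's lemma, lower semicontinuous in $(t,x)$. Hence it is locally bounded away from zero.

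A \emph{field} is a measurable random function $w(t,x)$ which is $\cF^\beta_{t,T}$-measurable for each $(t,x)$. For fields $F,\Gamma$, with values in $\R$ and $\ell^2$ respectively, consider
\begin{equation}\label{mild}
u(t,x)=P_{T-t}\phi(x)+\int_t^TP_{s-t}F_s(x)ds+\int_t^TP_{s-t}\Gamma_s(x)\db_s.
\end{equation}
We call a field $u$ a \emph{mild solution of class $\cS$} of \eqref{spde} if the following hold.
\begin{itemize}
\item[(a)] $u$ and the distribution $v=\sigma^T\nabla u$ are a.s.\ locally integrable on $[0,T]\times\R^d$.
\item[(b)] $(u,v)(s,X_s)$ agrees $ds\otimes dP$-a.e.\ with an element of $\cS$.
\item[(c)] For every $t$ and a.e.\ $x$, \eqref{mild} holds a.s., with $F=f(\cdot,u,v)$ and $\Gamma=g(\cdot,u,v)\psi$.
\end{itemize}
We need a version of the linear representation of \cite{BM} for data that are not square integrable.

\begin{lemma}\label{lin}
Assume {\bf (A)}, and suppose that
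\[
D_1=|\phi(X_T)|+\int_0^T|F_s(X_s)|ds+\Big(\int_0^T|\Gamma_s(X_s)|^2ds\Big)^{1/2}\in L\log L.
\]
Then \eqref{mild} defines a field $u$ satisfying (a). The linear equation
\[
Y_t=\phi(X_T)+\int_t^TF_s(X_s)ds+\int_t^T\Gamma_s(X_s)\db_s-\int_t^TZ_sdW_s
\]
has a unique solution with $\zeta_{0,T}\in L^1$. It satisfies $Y_t=u(t,X_t)$ a.s.\ for each $t$, and $Z_s=v(s,X_s)$ a.e.
\end{lemma}
\begin{proof}
Uniqueness holds because the difference of two solutions is a martingale ending at zero. For square integrable data, $\int_0^tZdW$ is, up to its initial value, the $(\cG_t)$-martingale closed by $\phi(X_T)+\int_0^TF\,ds+\int_0^T\Gamma\,\db$. Doob's $L\log L$ inequality and the Burkholder-Davis-Gundy inequalities, for the functions $x$ and $x\log(1+x)$, give
\[
\E\zeta_{0,T}\le C\|D_1\|_{L\log L}.
\]
The conditional Minkowski inequality shows that \eqref{mild} is well defined for a.e.\ $x$, and that $\E\int|u(t,x)|p_t(x)dx\le C\E D_1$. Whenever $Z=v(\cdot,X)$, we also have $\E\iint|v|\,p_s\,dx\,ds\le C\E\zeta_{0,T}$. Since $p$ is locally bounded below, the set of data for which the lemma holds is closed in the norm $\|D_1\|_{L\log L}$.

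By truncation and approximation in $L^2$, it suffices to treat $\phi\in C_c^\infty$, and $F$ or one coordinate of $\Gamma$ of the form $\eta\one_{(t_1,t_2]}(s)\varphi(x)$. Here $\varphi\in C_c^\infty$, and $\eta$ is bounded and $\cF^\beta_{t_2,T}$-measurable. It\^o's formula gives
\[
\varphi(X_r)=P_{r-t}\varphi(X_t)+\int_t^r(\sigma^T\nabla P_{r-s}\varphi)(X_s)dW_s,
\]
with a bounded integrand. This proves the assertion for $\phi$. For $F$ and $\Gamma$, multiply by $\eta\one_{(t_1,t_2]}(r)$, integrate in $r$ against $dr$ or $d\beta^j_r$, and apply the stochastic Fubini theorem.
\end{proof}

\begin{theorem}\label{FK}
Assume {\bf (A)}, {\bf (B$'$)} and {\bf (H$_\kappa$)}, with $\kappa<4$, or with $\kappa=4$ and $T$ small enough. Then \eqref{spde} has a unique mild solution $u$ of class $\cS$. For every $t$ and a.e.\ $x$,
\[
u(t,x)=Y_t^{t,x}\ \text{ a.s.},\qquad (u,\sigma^T\nabla u)(s,X_s^{t,x})=(Y_s^{t,x},Z_s^{t,x})\quad ds\otimes dP\text{-a.e.},
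\]
where $(Y^{t,x},Z^{t,x})$ is the solution of \eqref{bdsde} given by Corollary \ref{cor}.
\end{theorem}
\begin{proof}
Let $(Y,Z)\in\cS$ be the solution of the BDSDE along $X$. For any pair in $\cS$, we have
\[
\int_0^T\lambda_t^2Y_t^2dt\le|(Y,Z)|_\delta^2\int_0^\infty e^{-2\delta\sqrt u}du.
\]
So the coefficients evaluated along such a pair satisfy $D_1\le C(D+|(Y,Z)|_\delta)\in L\log L$. By Lemma \ref{lin}, any mild solution of class $\cS$ therefore yields a solution of the BDSDE in $\cS$. This solution is $(Y,Z)$, and uniqueness follows because $p>0$.

For existence, say that a process is \emph{Markovian} if it equals $w(s,X_s)$ a.e.\ for some field $w$. This property is preserved under convergence in $ds\otimes dP$-measure. Replace $G$ by $G\one_{\{|X_s|\le m\}}$, and call the solution $(Y^{(m)},Z^{(m)})$. Proposition \ref{bdd} applies to this equation, and its Picard iterates are Markovian by Lemma \ref{lin}. Hence $(Y^{(m)},Z^{(m)})$ is Markovian.

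The truncated equations satisfy {\bf (B)} with the original $\lambda$, so \eqref{rate} holds for them uniformly in $m$. For fixed $n$, their $n$th approximations converge to $(Y^n,Z^n)$ as $m\to\infty$. This follows from Lemma \ref{L2} with $a=|G(s,Y^n_s,Z^n_s)|\one_{\{|X_s|>m,\,s\le\tau_n\}}$. Thus $(Y^{(m)},Z^{(m)})\to(Y,Z)$, and $(Y,Z)=(\tilde u,\tilde v)(\cdot,X)$ for some fields $\tilde u,\tilde v$.

Apply Lemma \ref{lin} with $F=f(\cdot,\tilde u,\tilde v)$ and $\Gamma=g(\cdot,\tilde u,\tilde v)\psi$. The solution of the linear equation is $(Y,Z)$. So the field $u$ in \eqref{mild} satisfies $(u,v)=(\tilde u,\tilde v)$ a.e., and it is a mild solution of class $\cS$.

Finally, fix $t$. We have $X_s=X_s^{t,X_t}$, where $X_t$ has a positive density and is independent of $\beta$ and of the increments of $W$ after $t$. Condition the equation for $(Y,Z)$ on $[t,T]$ on $X_t=x$. By Fubini's theorem, for a.e.\ $x$, the pair $(u,v)(s,X^{t,x}_s)$ agrees a.e.\ with a solution of \eqref{bdsde} in $\cS$ whose value at time $t$ is $u(t,x)$. Uniqueness in Corollary \ref{cor} completes the proof.
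\end{proof}

\begin{remark}
The passage from a mild solution to a solution of the BDSDE did not use {\bf (H$_\kappa$)}. By Theorem \ref{blow}, for every $\kappa>4$ and $T>0$ there is a noise satisfying {\bf (H$_\kappa$)} for which
\[
-du=\big(\tfrac12u_{xx}+|u_x|\big)dt+u\,\bB(dt,x),\qquad u(T,\cdot)=1,
\]
has no mild solution of class $\cS$. So the exponent in Theorem \ref{FK} is optimal as well.
\end{remark}

\begin{remark}
The formula in \cite[Theorem 5.5]{SSZ} is stated for classical solutions, with smooth coefficients, bounded $g$ and H\"older continuous $q$. H\"older continuity does not give that much regularity. If $b=\sigma=0$, $f=\phi=0$ and $g=1$, then $Y_t^{t,x}=B(T,x)-B(t,x)$, which is not differentiable in $x$ when $q=e^{-|x-y|}$. This is why we use mild solutions.
\end{remark}

\end{document}
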